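# flatTILE – a polynomial-time inverse algorithm, with proven accuracy, for the Density of States of lattice Self Avoiding Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the logarithm of the Density of States (DoS), $g_N(m)$, of lattice Self Avoiding Walks with $N$ monomers and $m$ contacts can be computed to a proven accuracy in polynomial time. The energy bin is prescribed, a linear program selects a growth rule that fills it, and the DoS is read off from the entropy of that rule. On the square lattice, with $m/N$ in any closed subinterval of $(0,1)$, the algorithm gives $\ln g_N(m)$ to within $\varepsilon N$ in time $\exp[O(\varepsilon^{-1}\ln\varepsilon^{-1})]$. It gives $g_N(m+1)/g_N(m)$ to within a factor $1\pm\varepsilon$ in time $\exp[O(\varepsilon^{-2}\ln\varepsilon^{-1})]$. These times hold up to powers of $\ln N$, once $N$ exceeds a power of $1/\varepsilon$. The algorithm also generates walks without attrition and with a perfectly flat energy histogram. The estimate of $\ln g_N(m)$ extends, at a slower rate, to every hypercubic lattice. No scaling or mixing hypothesis is used, so swollen, $\theta$ and collapsed walks are covered alike.

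## I. Introduction

The thermodynamics of a self-interacting lattice polymer is determined by its Density of States (DoS). This is the number $g_N(m)$ of Self-Avoiding Walks (SAW) that start at the origin and have $N$ monomers and $m$ *contacts*, or non-bonded nearest neighbor pairs. On the square lattice the contact density $\rho=m/N$ ranges from 0 to nearly 1. Most of this range is exponentially rare among all SAWs, which makes the DoS hard to compute.

Growth algorithms reach rare bins by biasing the steps and correcting with weights [1]. flatPERM [2] and multicanonical chain growth [3] add pruning and enrichment. The flatIGW algorithm of Ponmurugan, Sridhar, Narasimhan and Murthy [4] lets the energy histogram itself steer the growth. The accuracy of these methods has been judged numerically, against short walks or known transition temperatures. A flat histogram alone cannot certify it, since a bin may be filled by a tiny fraction of the walks that belong there.

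The methods with guarantees are either slow or limited in range. Exact transfer matrices have reached 42 monomers, at a cost growing like $1.6^N$ [5], and later 55 steps [6]. Zbarsky's exact algorithm [7] takes time $\exp[O(\sqrt{N\ln N})]$. The sampler of Randall and Sinclair [8] is polynomial under a conjecture on the number of SAWs, towards which Lu [9] has recently made progress. It produces uniform SAWs, however, and so misses the exponentially rare bins.

We ask whether an inverse algorithm can be both polynomial and provably accurate across the spectrum, and show that it can. For each integer $L$ we define a concave function $s_L(\rho)$. After a preliminary computation of length $2^{O(L)}$, its value and a slope are obtained deterministically in time polynomial in $L$ and $\ln N$. Put $\eta=\min(\rho,1-\rho)$. There is an absolute constant $C$ such that the following hold on the square lattice whenever $N\ge L^4$ and $\eta L\ge C$.

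**(a)** The entropy satisfies
$$
\Big|\frac1N\ln g_N(m)-s_L(\rho)\Big|\le\delta,\qquad \delta\equiv C\,\frac{\ln L+1/\eta}{L}. \tag{1}
$$

**(b)** In further time polynomial in $N$, and with no failed attempts, the algorithm generates a SAW with exactly $N$ monomers and $m$ contacts. Each walk $\omega$ appears with probability
$$
P(\omega)\le e^{2\delta N}/g_N(m). \tag{2}
$$

**(c)** For each $\eta_0>0$ there is a constant $C'$ such that, for $\eta\ge\eta_0$ and $L\ge C'$,
$$
\Big|\ln\frac{g_N(m+1)}{g_N(m)}-\sigma\Big|\le C'\sqrt{\frac{\ln L}{L}}, \tag{3}
$$
where $\sigma$ is the slope of any supporting line of $s_L$ at $\rho$.

The choice $L=\lceil\ln N\rceil$ gives polynomial running time and, at fixed $\eta$, an error $O(N\ln\ln N/\ln N)$ in $\ln g_N(m)$. We know of no earlier polynomial-time method with a proven error $o(N)$ over this range of energies.

Several ingredients have a history. Entropies of symmetric models with local constraints are computable [10], and Bui [11] proves this by gluing mirror images of boxes. A polymer needs more, because it has to be a single chain and need not fill space. Choosing a favorable shift of a grid is a standard device [7,12]. The proof of (c) adapts Kesten's ratio inequality [13] and Madras's pattern argument [14] from the length variable to the energy. Pattern theorems for self-interacting square lattice walks and polygons are due to James and Soteros [15]. We need a version at fixed $m$ and prove it here.

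Section II introduces tiles and the function $s_L$. Section III describes a local move that fuses loops and then defines the algorithm, flatTILE. Section IV proves (a)–(c), extends (a) and (b) to higher dimensions, and discusses the limitations. Section V is a summary.

## II. Tiles

Call an $L\times L$ square of sites a *box*, and its outermost sites the *rim*. If a box contains neither end of a walk, the walk meets it in disjoint paths, each continued at both ends by a bond that leaves the box. We call these bonds *stubs*, and any non-empty family of such paths a *tile*.

The *type* of a tile is $\tau=(n,q,k)$, where $n$ counts its monomers, $q$ its contacts within the box, and $k$ its monomers on the rim. Then $1\le k\le n\le L^2$ and $q\le2n$, and the tile has at most $2k$ stubs. There are $O(L^5)$ types.

For each type, select a set of stubs shared by the largest number of its tiles. These tiles form the *stock* of the type, and $T_\tau$ denotes their number. Tracing the paths from the stubs gives at most three choices per monomer, so $T_\tau\le3^n$.

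All the $T_\tau$ can be computed in time $2^{O(L)}$ by the usual transfer matrix [5,6,16]. For each of the $2^{4L}$ stub sets, sweep the box site by site while counting $n$, $q$ and $k$. Each edge crossing the sweep line is in one of five states: empty behind a vacant site, empty behind a monomer, either end of an arch, or joined to a stub. This information suffices to count contacts and to forbid closed loops. Tracing the stored counts backwards draws a uniform tile from any stock.

Suppose a walk uses $\lambda_\tau N$ tiles of type $\tau$. The frequencies suited to the bin $\rho$ solve the linear program
$$
s_L(\rho)\equiv\max_{\lambda\ge0}\sum_\tau\lambda_\tau\ln T_\tau \tag{4}
$$
subject to
$$
\sum_\tau\lambda_\tau q_\tau\le\rho,\qquad
\sum_\tau\lambda_\tau(n_\tau-q_\tau)\le1-\rho,\qquad
\sum_\tau\lambda_\tau k_\tau\le\frac4L. \tag{5}
$$
The constraints imply $\sum\lambda_\tau n_\tau\le1$ and $\sum\lambda_\tau\le4/L$. Hence $0\le s_L\le\ln3$.

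Convex combinations of solutions show that $s_L$ is concave on $[0,1]$. A slope is given by the difference of the first two optimal dual variables. As there are three constraints, some optimal solution uses at most three types. Rounding each $\ln T_\tau$ to an integer changes $s_L$ by at most $4/L$, so exact real arithmetic is not needed.

From now on we write $M=N/L$. The condition $N\ge L^4$ gives
$$
L^2\le M,\qquad L\sqrt N\le M. \tag{6}
$$

## III. flatTILE – an inverse algorithm

Tiles with equal stubs fit against one another's mirror images, but the result is a collection of closed loops. Loops that touch cannot be pulled apart without losing their contacts. We therefore show first how to fuse them at a bounded cost.

### A. Local rewiring

If two different loops contain opposite sides of a unit square, replacing those bonds by the other two sides fuses the loops. We call this an *exchange*.

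Consider either a finite set of disjoint loops or a SAW. Let $Q$ be the square $|x|,|y|\le20$ centered on a monomer, and assume that it contains no end of the walk. We construct a *rewiring* that alters only bonds with both ends in $Q$ and has two properties.

**(R1)** If the center and one of its neighbors lie on different loops, the number of loops decreases.

**(R2)** A SAW becomes a SAW with the same ends. In suitable coordinates, the new walk has a bond from $(0,-1)$ to $(1,-1)$ in $Q$, and the block $[-1,3]\times[0,4]$ is a vacant part of $Q$.

We treat a SAW as a loop by joining its ends with an imaginary bond. Let $K_r$ be the ring $\max(|x|,|y|)=r$. A *side* consists of the 39 sites between two corners of $K_{20}$.

*Step 1.* Erase every bond with both ends in $Q$, except those incident to a corner of $Q$. Sites left without bonds become vacant, and sites left with one bond are called *loose*. The interior of $Q$ is now vacant. The loose sites are even in number and lie on the sides. Only the two extreme sites of a side can retain two bonds, so nothing blocks the way between the loose sites of one side.

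*Step 2.* On each side with an odd number of loose sites, consider the midpoint and the site following it. At least one of them is either vacant or preceded on that side by an even number of loose sites. Bond such a site to its neighbor $p$ on $K_{19}$. There are 0, 2 or 4 sites $p$ in all. Every side now has an even number of loose sites. Join them in consecutive pairs by straight segments, called *caps*. By our choice, no cap runs through a site that already has two bonds.

*Step 3.* Add all the bonds of $K_{19}$. For each $p$, erase the bond to its clockwise neighbor $p'$, and bond $p'$ inwards to $K_{18}$. The only loose sites are now 0, 2 or 4 sites of $K_{18}$. Join them in consecutive pairs along $K_{18}$. With four sites there are two such pairings. Take one that differs from the pairing in which the rest of the configuration connects them. In every case, all remaining bonds of $K_{19}$ then lie on a single loop, the *central loop*.

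*Step 4.* While some other loop contains a cap bond $e$, exchange $e$ with the parallel bond of $K_{19}$. That bond is present. No other exchange uses it, and had it been erased in Step 3, then $e$ would contain a site bonded to $p$ and would already lie on the central loop.

Every loop that lost a bond in Step 1 has now vanished or been absorbed into the central loop. All other loops are unchanged. This proves (R1) and the first part of (R2).

It remains to find the bond in (R2). If Step 3 used an arc of $K_{18}$, take a bond of that arc at distance 10 from the midpoint of its side. Otherwise everything inside $K_{19}$ is vacant, and we take two consecutive bonds at the middle of one of its sides. Step 4 cannot have erased both, since the two parallel cap bonds would lie on the same loop. The surviving bond has the required block in front of it.

### B. flatTILE

Given $N$ and the desired bin $m$, take an optimal solution of Eqs. (4) and (5) with at most three types. Put
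$$
\gamma=1-\frac{C_1}{\eta L},
$$
where the constant $C_1$ is fixed below. We take $C\ge C_1$, so that $\gamma\ge0$. The walk is built in four stages.

**(i) Laying tiles.** For each type used, let $R_\tau$ be the largest even integer with $R_\tau^2\le\gamma\lambda_\tau N$. Since $R_\tau n_\tau\le L\sqrt N$, Eq. (6) bounds the rounding loss:
$$
\sum_\tau(\gamma\lambda_\tau N-R_\tau^2)\,n_\tau\le\sum_\tau(4R_\tau+4)\,n_\tau\le24M. \tag{7}
$$
Fill an $R_\tau\times R_\tau$ array of boxes with independent uniform tiles from the stock. Mirror the tiles left to right in odd columns, and top to bottom in odd rows. Neighboring tiles then have identical stubs on their common side.

Each outer side of an array has an even number of stubs, because $R_\tau$ is even. Join their tips in consecutive pairs along the line bordering that side. This takes at most $\sum4R_\tau L\le24\sqrt{LN}\le24M$ border monomers. Keep the arrays apart, at fixed positions.

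The result is a set of disjoint loops inside a fixed region $D$ of $O(ML^2)$ sites. Every loop contains a stub, so there are at most $2\sum R_\tau^2k_\tau\le8M$ loops.

**(ii) Fusing.** While two different loops are in contact, rewire around one of the two touching monomers. By (R1), this happens at most $8M$ times.

**(iii) Chaining.** The remaining loops do not touch, so moving them separately loses no contact. Order them by their lexicographically first sites. Each has a vertical bond in its leftmost column and another in its rightmost column.

Translate the loops so that the left bond of each lies two units to the right of its predecessor's right bond. Erase each facing pair of bonds and reconnect through two new monomers in the intervening column, as in the usual concatenation of polygons [17]. Finally, erase the right bond of the last loop.

This gives a SAW with $N_1$ monomers and $m_1$ contacts. If there were no loops, take a single monomer.

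In stage (i), any contact not internal to a tile involves a rim or border monomer, and there are $O(M)$ of those. Each rewiring or joining changes the numbers of monomers and contacts by a bounded amount. With Eqs. (5) and (7), this gives
$$
m_1\le\gamma m+C_0M,\qquad N_1-m_1\le\gamma(N-m)+C_0M, \tag{8}
$$
where $C_0$ does not depend on $C_1$. We set $C_1=C_0+4$. Then
$$
a\equiv m-m_1\ge4M,\qquad b\equiv(N-m)-(N_1-m_1)\ge4M\ge4\sqrt N .
$$

**(iv) Finishing.** It remains to add $a$ monomers that make one contact each and $b$ monomers that make none. From one end of the walk, add a spacer monomer to the right. Beyond it, grow a serpentine in columns of height $\lceil\sqrt N\rceil$.

The monomers of the first column make no contact, and neither does the first monomer of any later column. Every other monomer makes exactly one. Stop when $a$ contacts have been added. Fewer than $4\sqrt N$ contact-free monomers have then been used. Add the rest in a straight run to the right.

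The output, translated to start at the origin, always has $N$ monomers and $m$ contacts. If each run serves a least-visited bin in the chosen range, the entries of the histogram never differ by more than one.

## IV. Results and Discussion

### (1) Entropy

We first bound the DoS from above. Take any walk with $N$ monomers and $m$ contacts. Among the $L$ diagonal shifts of the grid of boxes, a given site is on a rim for at most four. Some shift therefore has at most $4M$ rim monomers. Every visited box has a rim monomer, since $N>L^2$, so at most $4M$ boxes are visited.

Record the following data:

- The shift and the set of visited boxes. This set is connected and contains the box of the origin, so it is described by a tour of at most $8M$ steps.
- The one or two boxes containing the ends of the walk, with all bonds incident to them. By Eq. (6), there are $e^{O(M)}$ possibilities.
- The type and the stubs of every other visited box. For a given type there are at most $(4L+1)^{2k}$ stub sets.

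There are $L^{O(M)}$ records. If a record has $\lambda_\tau N$ tiles of type $\tau$, it belongs to at most $\prod_\tau T_\tau^{\lambda_\tau N}$ walks.

These frequencies obey the first and third constraints in Eq. (5). At most $4M$ contacts join different boxes, and at most $4L^2\le4M$ lie within the end boxes. Hence
$$
\sum_\tau\lambda_\tau(n_\tau-q_\tau)\le1-\rho+8/L .
$$
Dividing $\lambda$ by $1+8/(\eta L)$ makes it satisfy all three constraints, so
$$
\ln g_N(m)\le\Big(1+\frac8{\eta L}\Big)Ns_L(\rho)+O(M\ln L). \tag{9}
$$

For the lower bound we count the outputs of flatTILE. All choices after the drawing of tiles are made by fixed rules. By Eq. (7), the number of equally likely drawings is at least
$$
\exp\big[\gamma Ns_L(\rho)-24M\ln3\big].
$$
A drawing can be recovered from its output and three further pieces of information.

1. *The separating columns.* These are the at most $8M$ columns that separate the loops from one another and from the serpentine. They determine the shapes of the loops after stage (ii), in order.
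2. *The centers of the rewirings, and the original bonds in their squares.* Each center lies in $D$ or in the square of an earlier center. It suffices to list the centers in $D$ and then, for each center found, the centers in its square. Beyond a subset of $D$ of size at most $8M$, this costs $O(1)$ bits per center, as do the original bonds.
3. *The first site of each loop after stage (ii).* These are at most $8M$ sites in $D$ or in the rewired squares, and they fix the positions of the loops.

A set of $O(ML^2)$ elements has $L^{O(M)}$ subsets of size at most $8M$. Thus each output comes from at most $L^{O(M)}$ drawings, and
$$
P(\omega)\le\exp\big[-\gamma Ns_L(\rho)+O(M\ln L)\big]. \tag{10}
$$
Summing Eq. (10) over the $g_N(m)$ walks in the bin gives
$$
\ln g_N(m)\ge\gamma Ns_L(\rho)-O(M\ln L).
$$
Since $s_L\le\ln3$, this and Eq. (9) prove (a). Equations (9) and (10) together prove (b).

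### (2) Adjacent bins

In this part, constants may depend on $\eta_0$. Consider the sub-walk
$$
(0,0),\ (0,1),\ (0,2),\ \ast,\ (1,3),\ (2,3),\ (2,2),\ (2,1),\ (2,0),
$$
with no other monomer in $[-1,3]\times[1,4]$. Call it $U$ when $\ast=(0,3)$ and $V$ when $\ast=(1,2)$. Switching $U$ to $V$ preserves the length and adds exactly one contact, between $(1,2)$ and $(2,2)$.

Let $A$ and $B$ count the placements of $U$ and $V$ in a walk, by any lattice isometry. Both are at most $8N$, and a switch changes each by $O(1)$.

Either pattern can be inserted after a rewiring. In the coordinates of (R2), replace the distinguished bond by a detour from $(0,-1)$ through the pattern and the site $(1,0)$ to $(1,-1)$.

We claim that there is a $\kappa>0$ such that, for large $N$ and a uniform walk in any bin with $\eta\ge\eta_0$,
$$
\mathrm{Prob}(A\le\kappa N)\le e^{-\kappa N},\qquad \mathrm{Prob}(B\le\kappa N)\le e^{-\kappa N}. \tag{11}
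$$

Take a walk with $B\le\kappa N$. A greedy choice gives at least $c_0N$ disjoint squares $Q$, centered on its monomers and avoiding its ends, where $c_0>0$ is absolute. Select $j=\lfloor\kappa N\rfloor$ of them, rewire each, and insert $V$. There are at least $(c_0/\kappa)^j$ selections.

The new walk has at most $\kappa N+O(j)$ placements of $V$. To undo the operation, specify which of these were inserted, the positions of the squares relative to them, and the former contents of the squares. There are only $e^{O(\kappa N)}$ possibilities.

The new length $N'$ and contact number $m'$ differ from $N$ and $m$ by $O(\kappa N)$. Apply (a) to both pairs, with box size $\lfloor(N/2)^{1/4}\rfloor$. A concave function from $[0,1]$ to $[0,\ln3]$ has slopes of modulus at most $(2\ln3)/\eta_0$ on $[\eta_0/2,1-\eta_0/2]$. For small $\kappa$, it follows that
$$
g_{N'}(m')\le g_N(m)\,e^{O(\kappa N)+o(N)}.
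$$
Summing over the $O(N^2)$ pairs $(N',m')$ gives
$$
\mathrm{Prob}(B\le\kappa N)\le(\kappa/c_0)^j\,e^{O(\kappa N)+o(N)},
$$
where the constant in $O(\kappa N)$ is independent of $\kappa$. A sufficiently small $\kappa$ yields the second bound in Eq. (11). Inserting $U$ yields the first.

Now put $r_m=g_N(m+1)/g_N(m)$, and let $\langle\cdot\rangle_m$ denote the uniform average in bin $m$. Switching is a bijection between walks in bin $m$ with a marked $U$ and walks in bin $m+1$ with a marked $V$. For any function $F$ of the walk, therefore,
$$
r_m\langle BF\rangle_{m+1}=\Big\langle\sum_{i=1}^{A}F(\omega^i)\Big\rangle_m, \tag{12}
$$
where $\omega^i$ is obtained by switching the $i$th placement of $U$.

Let $\tilde B=\max(B,\kappa N)$ and $X=A/\tilde B\le8/\kappa$. A switch changes $X$ by $O(1/N)$ and $1/\tilde B$ by $O(1/N^2)$. By Eq. (11), $\tilde B=B$ except with exponentially small probability. Taking $F=1/\tilde B$ and then $F=X/\tilde B$ in Eq. (12), we obtain
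$$
r_m=\langle X\rangle_m+O(1/N),\qquad r_m\,r_{m+1}=\langle X^2\rangle_m+O(1/N).
$$
The first relation and Eq. (11) keep $r_m$ between positive constants. Since $\langle X^2\rangle\ge\langle X\rangle^2$, there is a constant $C_2$ with
$$
\ln r_{m+1}\ge\ln r_m-C_2/N. \tag{13}
$$
As $\eta_0$ was arbitrary, we may use Eq. (13) throughout the range $\eta\ge\eta_0/2$.

Let $\delta$ be the error in Eq. (1) at $\eta=\eta_0/2$, and put $h=\lceil N\sqrt\delta\,\rceil$. For large $L$ we have $h\le\eta_0N/2$. Sum Eq. (13) on each side of $m$, and use Eq. (1) and the concavity of $s_L$:
$$
h\ln r_m\le\ln\frac{g_N(m+h)}{g_N(m)}+\frac{C_2h^2}N\le h\sigma+2\delta N+\frac{C_2h^2}N,
$$
$$
h\ln r_m\ge\ln\frac{g_N(m)}{g_N(m-h)}-\frac{C_2h^2}N\ge h\sigma-2\delta N-\frac{C_2h^2}N .
$$
Thus $|\ln r_m-\sigma|=O(\sqrt\delta)$, which proves (c).

### (3) Higher dimensions

Let $d\ge3$, and allow constants to depend on $d$. Boxes are now cubes, $0<\rho<d-1$, and $\eta=\min(\rho,d-1-\rho)$. We have $T_\tau\le(2d-1)^n$, and the constraints become
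$$
\sum\lambda_\tau q_\tau\le\rho,\qquad \sum\lambda_\tau[(d-1)n_\tau-q_\tau]\le d-1-\rho,\qquad \sum\lambda_\tau k_\tau\le2d/L .
$$
The transfer matrix must store an arbitrary pairing of the cut bonds, and costs $\exp[O(L^{d-1}\ln L)]$. We show that, for $N\ge L^{d^2}$, statements (a) and (b) hold with
$$
\delta=\frac{C}{\eta\,L^{1/(d+1)}}, \tag{14}
$$
provided $\delta\le1$. The choice $L=\lceil(\ln N)^{1/d}\rceil$ again gives polynomial time and error $o(N)$.

The proof of Eq. (9) changes only in its constants. In stage (i), an array has $R_\tau^d$ tiles, and the stubs of each outer face are paired along a serpentine through the bordering layer. The rounding loss is $O(N^{1-1/d}L)$, and there are $O(M^{1-1/d}L^{d-1})$ border monomers. Both quantities are $O(M)$, as is the number of loops.

Stage (ii) needs a substitute for planar rewiring. Put $\ell=\lfloor L^{1/(d+1)}\rfloor$, $M'=N/\ell\ge M\ell^d$, and $w=4d$. Choose a grid of cubic *cells* of side $\ell$ with $O(M')$ monomers on cell faces. Erase every loop contained in a single cell. Then insert $2w$ vacant layers between neighboring cells, and stretch the cut bonds straight across them. These operations change the numbers of monomers and contacts by $O(M')$.

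Call the $w$ layers in front of a face of a cell its *porch*. Each column of a porch is either vacant or a straight run of bonds. Within two adjacent layers, the bond of one column can be pushed sideways through vacant columns, adding two monomers per move, until an exchange with another occupied column is possible. Call this a *finger*. While some cell is visited by two loops, treat it as follows.

- In each porch, order the columns along a serpentine. Fuse consecutive occupied columns that lie on different loops by fingers, using layers $(1,2)$ and $(3,4)$ for alternate gaps. In an empty porch, place a rectangular loop on two adjacent columns. Each porch now meets one loop.
- For each pair of adjacent faces, place a square loop of side $w$ in the vacant channel along their common boundary, in the plane of their normals. One side of the square runs along each porch. Unless the loops are already joined, send a finger from that side to a nearest occupied column of the porch. Each of the $2(d-1)$ faces adjacent to a given face is assigned its own pair of the remaining layers, so the fingers do not collide.

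This fuses all the loops visiting the cell and alters $O(\ell^{d-1})$ sites. The number of loops decreases, so $O(M)$ cells are treated, each once. Afterwards, every contact between different loops involves a monomer outside the cells. There are $O(M')$ such contacts, and we allow stage (iii) to lose them.

In stage (iii), each loop has two distinct bonds in its extreme hyperplanes normal to the first axis. We rotate the loops about this axis to make facing bonds parallel. Equation (8) then holds with $M'$ in place of $M$, and with $(d-1)N_1$ and $(d-1)N$ in place of $N_1$ and $N$. We take $\gamma=1-C_1/(\eta\ell)$.

In stage (iv), first grow a compact serpentine whose cross-section is a $(d-1)$-dimensional cube of side $\lceil N^{1/d}\rceil$. Stop at the last complete layer that keeps the added contacts at most $a$. A planar serpentine, after another spacer, supplies the remaining $O(N^{1-1/d})$ contacts. Together they contribute $O(N^{1-1/d})\le O(M')$ to $(d-1)N-m$. For large $C_1$, a straight run therefore completes the walk.

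To recover the drawing, specify the grid of cells, the $O(M)$ altered cells with their former contents and surroundings, and the separating hyperplanes, positions and rotations of the loops. There are $\exp[O(M\ln L+M\ell^d)]=e^{O(M')}$ possibilities. Hence Eq. (10) holds with error $O(M')$, which proves Eq. (14).

### (4) Consequences and limitations

We return to the square lattice. Letting $N\to\infty$ in Eq. (1) shows that $s_L$ converges on $(0,1)$ to a concave function $s$, with $|s-s_L|\le\delta$. By Eq. (13), $s(\rho)+C_2\rho^2/2$ is convex on $[\eta_0,1-\eta_0]$. Thus $s$ has no corners and is differentiable.

Taking $L=\lfloor N^{1/4}\rfloor$, and repeating the last step of part (2) with $s$ in place of $s_L$, gives
$$
\ln g_N(m)=Ns(\rho)+O(N^{3/4}\ln N),\qquad
\ln\frac{g_N(m+1)}{g_N(m)}=s'(\rho)+O\big(N^{-1/8}\sqrt{\ln N}\big), \tag{15}
$$
uniformly for $\eta\ge\eta_0$. With energy $-1$ per contact, the algorithm therefore computes the microcanonical inverse temperature $-s'(\rho)$ to any prescribed accuracy.

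It also supplies weights that meet the local flatness criterion of Ref. [4]. Give every SAW the weight $\exp[-Ns_L(m/N)]$, and let $H(m)$ be the total weight of bin $m$. The increment of $Ns_L$ between adjacent bins lies between the slopes at those bins. Equations (3) and (13) then give $H(m+1)/H(m)=1+O(\sqrt{\ln L/L})$.

The range of bins may approach the ends of the spectrum. With $L=\lceil\ln N\rceil$, the error in $\ln g_N(m)$ is $O(N/\sqrt{\ln N})$ for all $\eta\ge(\ln N)^{-1/2}$. For bins outside that range, report the value at its nearer end. Because $s$ is bounded and concave, it has limits at 0 and 1. Equation (1) with box size $\lfloor N^{1/4}\rfloor$ then shows that the error remains $o(N)$, uniformly for $N^{4/5}\le m\le N-N^{4/5}$.

The outermost bins, including the ground state, are not covered. Equation (1) controls the logarithm of the DoS, and relative accuracy is proved only for ratios of adjacent bins on the square lattice. The generated walks have nearly maximal entropy in the sense of Eq. (2), but they are not uniform. The constants are large, and we claim no advantage over existing methods at the lengths usually simulated. We report no simulations and no new estimate of the $\theta$ temperature.

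## V. Summary

flatTILE starts from a prescribed energy bin, chooses tile frequencies by a linear program, and assembles the tiles into one SAW that always lands in that bin. The value of the linear program gives the entropy per monomer, in polynomial time and with a proven error that vanishes for long walks. This holds at every interior energy density on every hypercubic lattice of dimension at least two. On the square lattice, its slope also gives the ratio of adjacent values of the DoS with vanishing relative error.
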